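\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}

\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\nc}{nc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\md}{\mathsf{D}}

\title[The Fourier transform on valuations of finite smoothness]{The sharp loss of derivatives of the Fourier transform on valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52B45, 52A20, 42B10, 44A12}

\begin{document}

\begin{abstract}
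Faifman and Wannerer showed that the Alesker--Fourier transform of a smooth valuation is obtained by applying the classical Fourier transform to a homogeneous current. We determine how much smoothness this construction needs. On valuations in $\R^n$, $n\geq 3$, the transform loses exactly $\frac{n(n-2)}{2(n-1)}$ derivatives. The valuations of degree $k$ given by differential forms of class $C^s$ all have continuous transforms if and only if $s>\frac{k^2-1}{2k}$. As consequences, we extend the functorial properties of the transform to valuations of finite smoothness, and we find the optimal order of the generating distribution of a centrally symmetric convex body.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Alesker--Fourier transform}

A complex-valued function $\phi$ on the convex bodies in $\R^n$ is a valuation if $\phi(K\cup L)+\phi(K\cap L)=\phi(K)+\phi(L)$ for all $K,L$ with convex union. The continuous translation-invariant valuations form a Banach space $\Val=\Val(\R^n)$ with norm
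$$\|\phi\|=\sup_{K\subset B}|\phi(K)|,$$
where $B$ is the unit ball. It is the direct sum of the subspaces $\Val_k$, $0\leq k\leq n$, of valuations homogeneous of degree $k$. For $1\le k\le n-1$, a translation-invariant form $\omega$ of bidegree $(k,n-k-1)$ on $\R^n\times S^{n-1}$ with continuous coefficients defines an element of $\Val_k$ by integration over the normal cycle,
\begin{equation}\label{eq:nc}
\phi(K)=\int_{\nc(K)}\omega .
\end{equation}
The valuations coming from smooth forms, the Euler characteristic and the volume span the space $\Val^\infty$ of smooth valuations.

Alesker \cite{Alesker:Fourier} constructed an automorphism $\FF$ of $\Val^\infty$ that exchanges the degrees $k$ and $n-k$ and turns his product \cite{Alesker:Product} into the convolution of Bernig and Fu \cite{BernigFu}. Here and below we use the Euclidean structure to identify $\R^n$ with its dual and to trivialize densities. Faifman and Wannerer \cite{FW} encode a valuation $\phi$ by a $0$-homogeneous current $\tau(\phi)$ on $\R^n$. Their main results say that, for smooth $\phi$, the classical Fourier transform of $\tau(\phi)$ is the current of a smooth valuation, that this valuation is $\FF\phi$, and that $\FF$ exchanges pullback with pushforward and commutes with the exterior product.

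The same construction defines $\FF\phi$ for every continuous $\phi$, but only as a generalized valuation, which cannot in general be evaluated on convex bodies. Indeed, Parapatits and Wannerer \cite{PW} proved that $\FF$ has no continuous extension to $\Val$. This leaves the question of how regular $\phi$ must be for $\FF\phi$ to be a continuous valuation.

\subsection{Our results}

We measure regularity by the action $g^*\phi(K)=\phi(gK)$ of the rotation group. For $s>0$, the symbol $C^s$ stands for the H\"older class, replaced by the Zygmund class if $s$ is an integer. The class $C^0$ consists of the continuous functions.

\begin{Definition}
For $s>0$, let $\Val^s$ be the Banach space of those $\phi\in\Val$ for which the map $\SO(n)\to\Val$, $g\mapsto g^*\phi$, is of class $C^s$.
\end{Definition}

Our main theorem replaces the smoothness hypothesis of \cite[Theorem 1.2]{FW} by the optimal one in this scale.

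\begin{Theorem}\label{thm:main}
Let $n\geq 3$ and
$$s_n=\frac{n(n-2)}{2(n-1)}.$$
\begin{enumerate}
\item For every $s>s_n$, the map $\FF\colon \Val^s\to\Val^{s-s_n}$ is well defined and bounded.
\item There are both even and odd valuations $\phi\in\Val^{s_n}$, of degree $n-1$, such that $\FF\phi$ is not a continuous valuation.
\item If $s,t>0$ and $\FF(\Val^s)\subset\Val^t$, then $t\leq s-s_n$.
\end{enumerate}
\end{Theorem}

In \cite{FW} smoothness is defined through the form $\omega$ in \eqref{eq:nc}. If regularity is measured in this way, we obtain the exact threshold in each degree. It does not depend on the dimension.

\begin{Theorem}\label{thm:forms}
Let $1\leq k\leq n-1$ and $s\geq 0$. The following are equivalent.
\begin{enumerate}
\item $\FF\phi$ is a continuous valuation for every $\phi\in\Val_k$ given by a form of class $C^s$.
\item $s>\dfrac{k^2-1}{2k}$.
\end{enumerate}
\end{Theorem}

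The functorial properties in \cite[Theorem 1.4]{FW} now extend by approximation. We write $f^*$ and $f_*$ for pullback and pushforward under a linear map $f$, and $\boxtimes$ for the exterior product. Product and convolution are obtained from $\boxtimes$ by pullback to the diagonal and by pushforward under addition.

\begin{Theorem}\label{thm:properties}
Suppose that $\phi$ and $\FF\phi$ are continuous valuations on $\R^n$, as is the case in Theorem~\ref{thm:main}(1) and in the range (2) of Theorem~\ref{thm:forms}. Then the following are identities between continuous valuations.
\begin{enumerate}
\item $\FF(f^*\phi)=(f^T)_*\FF\phi$ for every linear map $f\colon\R^m\to\R^n$.
\item $\FF(f_*\phi)=(f^T)^*\FF\phi$ for every linear map $f\colon\R^n\to\R^m$.
\item $\FF(\phi\boxtimes\psi)=\FF\phi\boxtimes\FF\psi$ for $\psi\in\Val^t(\R^m)$, $t>m+\frac12$.
\item $\FF(\phi\cdot\psi)=\FF\phi*\FF\psi$ for $\psi\in\Val^t(\R^n)$, $t>n+\frac12$.
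\end{enumerate}
\end{Theorem}

The exterior products in (3) and (4) are defined by continuity, and we do not claim that the bound on $t$ is optimal.

The even case in degree $n-1$ concerns a classical object. The support function $h_K$ of an origin-symmetric convex body is the cosine transform of a unique even distribution $\gamma_K$ on $S^{n-1}$, the generating distribution of $K$, see \cite{Weil}.

\begin{Corollary}\label{cor:generating}
Let $n\geq3$ and $s>s_n$. For all origin-symmetric convex bodies $K\subset B$ and all smooth even functions $f$,
$$|\gamma_K(f)|\leq C_{n,s}\|f\|_{C^s}.$$
For $s=s_n$ there is a body $K$ for which this inequality fails with every constant.
\end{Corollary}

The upper bounds rest on a formula that recovers $\psi(K)$ from the current of $\psi$ and the logarithmic Laplace transform of $K$ (Proposition~\ref{prop:formula}). We apply it to $\psi=\FF\phi$ and estimate the contribution of each dyadic shell in two ways. One estimate uses the $\GL(n)$-equivariance of $\FF$, and the other the $L^2$ theory of the Fourier transform. Balancing them gives the exponents above. For the lower bounds we use the convex hull of a piece of a paraboloid and a random set of points just outside it.

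Theorem~\ref{thm:main} determines the loss on the whole space $\Val$. For a single degree $2\leq k\leq n-2$ we do not determine the exact threshold in the scale $\Val^s$. Section~\ref{sec:degree} shows that it lies between $\frac{k^2-1}{2k}$ and $k-1$.

\subsection{Relation to other work}

Dorrek and Schuster \cite{DS} were the first to relate $\FF$ to the classical Fourier transform, for spherical valuations. Kotrbat\'y and Wannerer \cite{KW} computed $\FF$ on highest weight vectors. These results do not control the norm of $\Val$, which is a supremum over all convex bodies, and we know of no earlier sharp result between the negative one of \cite{PW} and the smooth theory.

The order of the generating distribution was studied by Weil \cite{Weil} and by Goodey and Weil \cite{GW}. The cosine transform gains $\frac{n+2}{2}$ derivatives in $L^2$, and a general support function has just under $\frac32$ derivatives in $L^2$. Thus $L^2$ methods alone give the exponent $\frac{n-1}{2}$ in Corollary~\ref{cor:generating}. The true exponent is smaller by $\frac1{2(n-1)}$.

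Several of our tools are borrowed. Gromov \cite{Gromov} used the logarithmic Laplace transform to write mixed volumes as integrals of mixed discriminants. Parts (1) and (2) of Lemma~\ref{lem:laplace} are, in substance, the estimates behind the entropic barrier of Bubeck and Eldan \cite{BE}. The partition of unity in Section~\ref{sec:upper} is an analytic substitute for the cap coverings of Ewald, Larman and Rogers \cite{ELR} and of B\'ar\'any and Larman \cite{BL}. Knoerr \cite{Knoerr}, and independently van Handel, showed that smooth valuations are finite linear combinations of mixed volumes. Lemma~\ref{lem:representation} uses their idea and adds a Sobolev estimate. The overlap bound in Lemma~\ref{lem:test} is Kaufman's energy argument for projections \cite{Kaufman}.

\section{Preliminaries}

We refer to \cite{Schneider} for mixed volumes $V$, mixed discriminants $\md$, area measures $S_k$, and the classical theory of valuations. Throughout, $1\leq k\leq n-1$ and
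$$j=n-k.$$
As a rule $\phi$ has degree $k$ and $\psi$ has degree $j$. Functions $f$ on $S^{n-1}$ are extended $1$-homogeneously, and $\nabla^2f$ is the Hessian of the extension. By linearity, a smooth function may replace a support function in a mixed volume. We write $\sigma_i(H)$ for the $i$th elementary symmetric function of the eigenvalues of $H$, and $L^2_t$ for the Sobolev space of order $t\in\R$ on the sphere. The Fourier transform is $\widehat f(x)=\int f(\xi)e^{2\pi i\langle x,\xi\rangle}d\xi$.

The constants in $\lesssim$ and $\approx$ depend only on the dimension, on the orders of smoothness or decay involved, and on fixed cutoff functions.

\subsection{Littlewood--Paley decomposition}

Let $\Omega\geq0$ be the Casimir operator of $\SO(n)$, normalized to act as the Laplacian on functions on $S^{n-1}$. Fix a smooth function $\zeta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $\lambda=1,2,4,\dots$ put
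$$Q_\lambda=\zeta(\sqrt\Omega/\lambda),\qquad P_1=Q_1,\qquad P_\lambda=Q_\lambda-Q_{\lambda/2}\quad(\lambda\geq2).$$
We use the following standard facts on functions of the Laplacian of a compact manifold, see \cite{GM,SS}. The $Q_\lambda$ are convolutions with central trigonometric polynomials on $\SO(n)$ of uniformly bounded $L^1$-norm. On $\SO(n)$ and on the sphere, $\|f\|_{C^s}\approx\sup_\lambda\lambda^s\|P_\lambda f\|_\infty$ for $s>0$. On the sphere, the kernel of $Q_\lambda$ satisfies
\begin{equation}\label{eq:kernel}
|\nabla^m_\theta Q_\lambda(x,\theta)|\lesssim\lambda^{n-1+m}(1+\lambda|x-\theta|)^{-N}\qquad\text{for all }m,N.
\end{equation}

In particular the $Q_\lambda$ act on $\Val$, and $Q_\lambda\phi\to\phi$ for all $\phi\in\Val$. The valuations $Q_\lambda\phi$ are $\SO(n)$-finite and hence smooth. Composing $g\mapsto g^*\phi$ with linear functionals, we see that
\begin{equation}\label{eq:LP}
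\|\phi\|_{\Val^s}\approx\sup_\lambda\lambda^s\|P_\lambda\phi\|.
\end{equation}

\subsection{The construction of Faifman and Wannerer}

The space $\Val^{-\infty}$ of generalized valuations is the weak dual of $\Val^\infty$. Alesker's Poincar\'e pairing is continuous on $\Val\times\Val^\infty$ and embeds $\Val$ in $\Val^{-\infty}$, see \cite[Appendix]{Alesker:Fourier} and \cite{AF}. Pullback and pushforward are bounded operators on continuous valuations \cite{Alesker:Fourier}, and
$$f_*\vol(\cdot+A)=\vol(\cdot+fA),\qquad \vol(\cdot+A)\boxtimes\vol(\cdot+A')=\vol(\cdot+A\times A').$$

By \cite[Theorems 1.2, 1.4 and 1.5]{FW}, $\FF$ is a continuous automorphism of $\Val^{-\infty}$ that preserves $\Val^\infty$ and satisfies $\FF^2=(-\id)^*$. Moreover, identities (1) and (3) of Theorem~\ref{thm:properties} hold for smooth valuations. In particular $\FF$ commutes with rotations, and for a positive definite matrix $g$
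\begin{equation}\label{eq:equivariance}
g^*\FF\phi=\det g\cdot\FF\big((g^{-1})^*\phi\big).
\end{equation}

We write the current of a valuation as a matrix. Let $\psi\in\Val_j$ be given by a smooth form $\omega$, and let $\alpha=\sum\theta_i\,dx_i$ be the contact form on $\R^n\times S^{n-1}$. The Rumin differential is $D\omega=d(\omega+\alpha\wedge\eta)$, where the translation-invariant form $\eta$ is chosen so that $\alpha\wedge D\omega=0$. It depends only on $\psi$. Write its pullback under $\theta=\xi/|\xi|$ as
$$\sum_{|I|=|J|=k}\epsilon_I\,T_\psi(\xi)_{IJ}\,dx_{I^c}\wedge d\xi_J,$$
where the sign $\epsilon_I$ is defined by $\epsilon_I\,dx_{I^c}\wedge dx_I=dx_1\wedge\dots\wedge dx_n$. We regard $T_\psi(\xi)$ as a bilinear form on $\wedge^k\R^n$. Its entries are homogeneous of degree $-k$, hence locally integrable. Up to signs and the reflection $\xi\mapsto-\xi$, they are the coefficients of $\tau(\psi)$. The description of $\FF$ in \cite{FW} therefore gives, for smooth $\phi\in\Val_k$,
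\begin{equation}\label{eq:FW}
(T_{\FF\phi})_{IJ}=\pm\big((T_\phi)_{I^cJ^c}\big)^{\wedge},
\end{equation}
with signs independent of $\phi$.

By the definition of $\tau$ in \cite[Section 4.1]{FW}, the integral of an entry of $T_\phi$ against a Schwartz function $b$ is the Poincar\'e pairing of $\phi$ with a smooth valuation that depends continuously on $b$. Together with \eqref{eq:FW} this yields
\begin{equation}\label{eq:weak}
\Big|\int_{\R^n}(T_{\FF\phi})_{IJ}\,b\Big|\leq C\|\phi\|,
\end{equation}
uniformly for $b$ in a bounded subset of the Schwartz space.

\section{The current of a smooth valuation}

\subsection{Mixed volumes}

For a Euclidean space $U$, let $\calW_k(U)$ be the complex span of the bilinear forms $\wedge^kM$, where $M$ runs over the real symmetric forms on $U$. Diagonalizing $M$ shows that $\calW_k(U)$ is spanned by the squares $e\otimes e$ of real decomposable $k$-vectors. Hence the trace pairing is non-degenerate on $\calW_k(U)$, and $T\in\calW_k(U)$ is determined by the values $T(e,e)$. For a subspace $U\subset\R^n$ we regard $\calW_k(U)$ as a subspace of $\calW_k(\R^n)$.

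For $T\in\calW_k(\R^n)$ and a symmetric matrix $H$ put
$$\{T,H\}=\sum_{|I|=|J|=k}\epsilon_I\epsilon_J\,T_{IJ}\det H_{I^cJ^c}.$$
By the Laplace expansion, $\{\wedge^kM,H\}=\binom nk\md(H[j],M[k])$. In particular, the bracket does not depend on the orthonormal basis.

\begin{Lemma}[Bernig--Fu \cite{BernigFu}]\label{lem:muA}
Let $A$ be a smooth convex body with positive curvature and let $\mu_A=\binom nkV(\cdot[j],A[k])$. Then $T_{\mu_A}=\wedge^k\nabla^2h_A$.
\end{Lemma}

\begin{proof}
Let $\Psi_t(x,\theta)=x+t\nabla h_A(\theta)$. The valuation $\vol(K+A)-\vol(K)$ is given by the form $\omega$ obtained by integrating $\Psi^*\vol$ over $t\in[0,1]$. The homotopy formula gives
$$d\omega=\bigwedge_i\big(dx_i+d(\partial_ih_A)\big)-\bigwedge_idx_i.$$
Since $\sum\theta_i\,d(\partial_ih_A)=0$, we have $\alpha\wedge d\omega=0$ and so $D\omega=d\omega$. Now take the part of degree $j$ in $x$.
\end{proof}

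\begin{Lemma}\label{lem:representation}
There are finitely many ellipsoids $\calE_a$ such that every smooth $\psi\in\Val_j$ can be written as
$$\psi=\sum_aV(\cdot[j],\calE_a[k-1],f_a),$$
where $f_a\in C^\infty(S^{n-1})$ and $\|f_a\|_{L^2_{t+2}}\lesssim\|T_\psi\|_{L^2_t}$ for all $t\in\R$.
\end{Lemma}

\begin{proof}
We first represent $\psi$ by a form that is two orders smoother than $D\omega$. Let $\Delta^{-1}$ be the Green operator of the Hodge Laplacian on $S^{n-1}$, and put
$$G(dx_I\wedge\beta)=(-1)^{|I|}dx_I\wedge d^*\Delta^{-1}\beta.$$
This is a pseudodifferential operator of order $-1$. Since $D\omega$ is the differential of a translation-invariant form, $dGD\omega=D\omega$. Thus $GD\omega-\omega-\alpha\wedge\eta$ is closed of bidegree $(j,k-1)$. It is exact: for $k\geq2$ because $H^{k-1}(S^{n-1})=0$, and for $k=1$ because it is a constant form on $\R^n$. Hence $GD\omega$ represents $\psi$.

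Write $D\omega=\alpha\wedge\Theta$, where $\Theta$ is the contraction of $D\omega$ with $\sum\theta_i\partial_{x_i}$. Then
$$GD\omega=-\alpha\wedge G\Theta+\omega',\qquad\omega'=-\sum_idx_i\wedge[G,\theta_i]\Theta.$$
Multiples of $\alpha$ vanish on normal cycles, so $\omega'$ represents $\psi$. The commutators have order $-2$, so $\|\omega'\|_{L^2_{t+2}}\lesssim\|T_\psi\|_{L^2_t}$.

If $K$ is smooth with positive curvature, then $\nc(K)$ is the graph of $\nabla h_K$. Therefore
$$\psi(K)=\int_{S^{n-1}}\ell_\theta\big(\wedge^j\nabla^2h_K(\theta)\big)\,d\theta,$$
where $\ell_\theta\in\calW_j(\theta^\perp)^*$ is the image of $\omega'_\theta$ under a smooth bundle map. The Hodge star of $\theta^\perp$ maps $\calW_{k-1}(\theta^\perp)$ onto $\calW_j(\theta^\perp)$ and turns the mixed discriminant on $\theta^\perp$ into a multiple of the trace pairing. So the mixed discriminant identifies $\calW_j(\theta^\perp)^*$ with $\calW_{k-1}(\theta^\perp)$.

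The latter space is spanned by the forms $\wedge^{k-1}\nabla^2h_\calE(\theta)$ with $\calE$ an ellipsoid. By compactness, finitely many ellipsoids $\calE_a$ suffice for all $\theta$. A smooth right inverse of the resulting surjective bundle map writes $\ell_\theta$ as $\frac1n\sum_af_a(\theta)\wedge^{k-1}\nabla^2h_{\calE_a}(\theta)$, with $\|f_a\|_{L^2_{t+2}}\lesssim\|\omega'\|_{L^2_{t+2}}$. This is the asserted formula for smooth $K$, and by continuity for all $K$.
\end{proof}

By polarization, every smooth $\psi\in\Val_j$ is a finite linear combination of the valuations $\mu_A$. It therefore suffices to check linear statements on these.

\begin{Corollary}\label{cor:T}
Let $\psi\in\Val_j$ be smooth.
\begin{enumerate}
\item $T_\psi(\xi)\in\calW_k(\xi^\perp)$.
\item $\{T_\psi(\xi),H\}=\det g\cdot\{T_{g^*\psi}(g\xi),g^{-1}Hg^{-1}\}$ for positive definite $g$.
\item If $p$ is the orthogonal projection onto a subspace $E$ of dimension $k+1$ and $\xi\in E$, then $T_{p_*\psi}(\xi)$ is the restriction of $T_\psi(\xi)$ to $\wedge^kE$.
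\item If $j=1$, then $\psi(K)=\int_{S^{n-1}}h_K(\theta)\,T_\psi(\theta)(*\theta,*\theta)\,d\theta$.
\end{enumerate}
\end{Corollary}

\begin{proof}
For $\psi=\mu_A$ these follow from Lemma~\ref{lem:muA} and, in turn, from $\nabla^2h_A(\xi)\xi=0$, from $g^*\mu_A=\det g\cdot\mu_{g^{-1}A}$, from $h_{pA}=h_A|_E$, and from $nV(K,A[n-1])=\int h_K\,dS_{n-1}(A)$.
\end{proof}

\subsection{Sobolev norms}

For a smooth valuation $\psi$ of any degree $j\in\{1,\dots,n-1\}$ define
$$|\psi|_t=\|T_\psi\|_{L^2_{t+(j-3)/2}},\qquad N(\psi)=\big(|\psi|_{-1}|\psi|_1\big)^{1/2}.$$
The shift by the degree is chosen for the sake of the next lemma.

\begin{Lemma}\label{lem:sobolev}
For smooth $\phi\in\Val_k$ and $t\in\R$ one has $|\FF\phi|_t\approx|\phi|_t$.
\end{Lemma}

\begin{proof}
Let $Y$ be a spherical harmonic of degree $m$. By \cite[Chapter IV, Theorem 4.1]{SW}, the Fourier transform of $|\xi|^{-j}Y(\xi/|\xi|)$ is
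$$i^m\pi^{j-n/2}\,\frac{\Gamma(\frac{m+k}2)}{\Gamma(\frac{m+j}2)}\,|x|^{-k}Y(x/|x|).$$
The multiplier has modulus $\approx(1+m)^{(k-j)/2}$. Now use \eqref{eq:FW}.
\end{proof}

For a continuous function $f$ on $S^{n-1}$ write $\phi_f(K)=\int f\,dS_{n-1}(K)$. By McMullen's theorem \cite{McMullen}, $f\mapsto\phi_f$ is a bijection from the continuous functions orthogonal to the linear ones onto $\Val_{n-1}$. Its inverse is bounded by the open mapping theorem. For smooth $f$, Lemma~\ref{lem:muA} gives $T_{\phi_f}=\nabla^2f$.

\begin{Proposition}\label{prop:L2}
For $\phi\in\Val_k$ and $t\in\R$ one has $|P_\lambda\phi|_t\lesssim\lambda^{t+n/2}\|P_\lambda\phi\|$.
\end{Proposition}

\begin{proof}
Replace $\phi$ by $P_\lambda\phi$ and put $\psi=\FF\phi$. Let $E$ be a subspace of dimension $k+1$ and $p$ the orthogonal projection onto $E$. In $E$ we have $\phi|_E=\phi_{f_E}$, where $f_E$ is orthogonal to the linear functions and $\|f_E\|_\infty\lesssim\|\phi\|$. On every finite-dimensional unitary representation of $\SO(n)$, the Casimir operator of $\SO(E)$ is at most $\Omega$. So $f_E$ contains only spherical harmonics of degree at most $2\lambda$. The valuation $p_*\psi=\FF\phi_{f_E}$ has degree one, and Lemma~\ref{lem:sobolev}, applied in $E$ with $t=1$, gives
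$$\|T_{p_*\psi}\|_{L^2}\approx\|\nabla^2f_E\|_{L^2_{(k-1)/2}}\lesssim\lambda^{(k+3)/2}\|\phi\|.$$

For a unit vector $\theta\in E$, let $e$ be a unit $k$-vector of $E\cap\theta^\perp$. By Corollary~\ref{cor:T}, $|T_{p_*\psi}(\theta)|=|T_\psi(\theta)(e,e)|$. We square the last estimate and average over $E$. For fixed $\theta$, the subspace $E\cap\theta^\perp$ is then uniformly distributed in $\theta^\perp$, and the quadratic mean of $|T(e,e)|$ is a norm on $\calW_k(\theta^\perp)$. Hence
$$\|T_\psi\|_{L^2}\lesssim\lambda^{(k+3)/2}\|\phi\|.$$

The map $\psi\mapsto T_\psi$ is $\SO(n)$-equivariant. By the triangle inequality, tensoring with a fixed finite-dimensional representation moves the eigenvalues of $\sqrt\Omega$ by a bounded amount. So the entries of $T_\psi$ contain only harmonics of degrees $m$ with $1+m\approx\lambda$. Therefore
\[|\phi|_t\approx|\psi|_t\approx\lambda^{t+(j-3)/2}\|T_\psi\|_{L^2}\lesssim\lambda^{t+n/2}\|\phi\|.\qedhere\]
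\end{proof}

\section{Recovering a valuation from its current}

If $\psi\in\Val_j$, then $\psi(L+tB)$ is a polynomial in $t\ge0$ of degree less than $n$. Interpolating at $t=1,\dots,n$ and translating, we obtain
\begin{equation}\label{eq:fat}
\|\psi\|\lesssim\sup\{|\psi(K)|:B\subset K\subset(n+2)B\}.
\end{equation}
In this section and in Section~\ref{sec:two} we fix a body $K$ with $B\subset K\subset(n+2)B$. All estimates will be uniform in $K$. Put
$$\Phi(\xi)=\log\int_Ke^{\langle\xi,x\rangle}dx,\qquad H(\xi)=\nabla^2\Phi(\xi),\qquad|v|_\xi^2=\langle H(\xi)v,v\rangle.$$
Let $\nu_\xi$ be the probability measure on $K$ with density proportional to $e^{\langle\xi,x\rangle}$. Its mean is $\nabla\Phi(\xi)\in K$, and its covariance matrix is $H(\xi)$.

\begin{Lemma}\label{lem:laplace}
The following estimates hold.
\begin{enumerate}
\item $|\partial_v^m\Phi(\xi)|\lesssim|v|_\xi^m$ for $m\geq2$.
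\item $|\xi|_\xi\lesssim1$.
\item $(1+|\xi|)^{-1}|v|\lesssim|v|_\xi\lesssim|v|$.
\item The integral of $\sigma_i(H)$ over any ball of radius $\rho$ is $\lesssim\rho^{n-i}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The derivative is the $m$th cumulant of $\langle v,x\rangle$ under $\nu_\xi$. This random variable is log-concave, so by Borell's lemma its central moments of order $l$ are $\lesssim|v|_\xi^l$.

(2) Let $y\in K$ maximize $\langle\xi,\cdot\rangle$ and put $u(x)=\langle\xi,y-x\rangle$, which is non-negative on $K$. Then
$$\int_Ke^{-u/2}=2^n\int_{(K+y)/2}e^{-u}\leq2^n\int_Ke^{-u}.$$
So $\int e^{u/2}d\nu_\xi\leq2^n$, which bounds the variance $|\xi|_\xi^2$ of $u$.

(3) The upper bound is clear. Let $|v|=1$ and $t=1/(2+|\xi|)$. The maps $x\mapsto(1-t)x\pm tv$ send $K$ into itself and move points by $O(t)$. Hence the images $\nu^\pm$ of $\nu_\xi$ satisfy $\nu^\pm\lesssim\nu_\xi$, and
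$$\Big|\int\langle x-\nabla\Phi(\xi),v\rangle\,d\nu^\pm\Big|\lesssim|v|_\xi.$$
These two integrals differ by $2t$.

(4) The map $\xi\mapsto\xi+\rho\nabla\Phi(\xi)$ is injective, sends the ball into a ball of radius $(n+3)\rho$, and has Jacobian $\sum_i\rho^i\sigma_i(H)$.
\end{proof}

\begin{Lemma}\label{lem:pointwise}
For $\xi\neq0$ and $T\in\calW_k(\xi^\perp)$,
$$|\{T,H(\xi)\}|\lesssim|T|\,\frac{\sigma_{j-1}(H(\xi))}{|\xi|^2},\qquad\det H(\xi)\lesssim\frac{\sigma_{n-1}(H(\xi))}{(1+|\xi|)^2}.$$
\end{Lemma}

\begin{proof}
Choose an orthonormal basis with first vector $\xi/|\xi|$. Then $H_{11}\lesssim|\xi|^{-2}$ by Lemma~\ref{lem:laplace}(2). Only minors $\det H_{IJ}$ with $|I|=|J|=j$ and $1\in I\cap J$ occur in $\{T,H\}$. Since $\wedge^jH$ is positive definite, $(\det H_{IJ})^2\leq\det H_{II}\det H_{JJ}$. Fischer's inequality gives $\det H_{II}\leq H_{11}\sigma_{j-1}(H)$, and likewise for $J$. This proves the first estimate. The second holds because the smallest eigenvalue of $H(\xi)$ is $\lesssim(1+|\xi|)^{-2}$.
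\end{proof}

\begin{Proposition}\label{prop:formula}
For every smooth $\psi\in\Val_j$,
$$\psi(K)=\int_{\R^n}\{T_\psi(\xi),H(\xi)\}\,d\xi,$$
and the integral converges absolutely.
\end{Proposition}

\begin{proof}
We may assume $\psi=\mu_A$. For $t>0$ the function $u=t\Phi+h_A$ is strictly convex, and $u(r\xi)/r\to h_{tK+A}(\xi)$ as $r\to\infty$. So its subdifferentials at different points are disjoint, and their union lies between $tK+A$ and its interior. The subdifferential at the origin is a translate of $A$, and $u$ is smooth elsewhere. Hence
$$\int_{\R^n\setminus\{0\}}\det(tH+\nabla^2h_A)\,d\xi=\vol(tK+A)-\vol(A).$$
The integrand is a polynomial in $t$ with non-negative coefficients. Comparing the coefficients of $t^j$ and using Lemma~\ref{lem:muA} finishes the proof.
\end{proof}

Put $\chi_1(\xi)=\zeta(|\xi|)$ and $\chi_R(\xi)=\zeta(|\xi|/R)-\zeta(2|\xi|/R)$ for $R=2,4,8,\dots$. Then
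\begin{equation}\label{eq:shells}
\psi(K)=\sum_RI_R(\psi),\qquad I_R(\psi)=\int\chi_R\,\{T_\psi,H\}\,d\xi.
\end{equation}

\section{Fourier transform of valuations of finite smoothness}\label{sec:upper}

\subsection{Two estimates for a dyadic shell}\label{sec:two}

We begin with the effect of a linear map on the norm.

\begin{Lemma}\label{lem:anisotropic}
If $g$ is positive definite with eigenvalues $m_1\geq\dots\geq m_n$ and $\phi\in\Val_k$, then $\|g^*\phi\|\lesssim m_1\cdots m_k\|\phi\|$.
\end{Lemma}

\begin{proof}
Take a cubical grid of mesh $m_k$ parallel to the axes of $gB$. A convex body $L\subset gB$ meets $O(m_1\cdots m_k/m_k^k)$ closed faces $F$ of the grid. Cutting $L$ successively along the hyperplanes of the grid gives $\phi(L)=\sum_F(-1)^{n-\dim F}\phi(L\cap F)$, summed over these faces. Each term is $O(m_k^k\|\phi\|)$.
\end{proof}

\begin{Proposition}\label{prop:inner}
For smooth $\phi\in\Val_k$ one has $|I_R(\FF\phi)|\lesssim R^{(k-1)/2}\|\phi\|$.
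\end{Proposition}

\begin{proof}
We construct a partition of unity adapted to the metric $H$. Polarizing Lemma~\ref{lem:laplace}(1) with $m=3$ gives $\big|\partial_{v'}\log|v|_\xi\big|\lesssim|v'|_\xi$. Integrate this along a segment, first for $v=v'$ and then for all $v$. Together with Lemma~\ref{lem:laplace}(3), this yields $c=c(n)>0$ such that
\begin{equation}\label{eq:slow}
|\xi-z|_z\leq c\quad\Longrightarrow\quad\tfrac12H(z)\leq H(\xi)\leq2H(z)\ \text{ and }\ |\xi-z|\leq\tfrac12(1+|z|).
\end{equation}
Put
$$\kappa_z(\xi)=\zeta\big(2c^{-2}|\xi-z|_z^2\big)^2,\qquad w(\xi)=\int\kappa_z(\xi)\sqrt{\det H(z)}\,dz.$$
By \eqref{eq:slow}, $\kappa_z(\xi)=1$ if $|\xi-z|_\xi\leq c/2$, while $\kappa_z(\xi)\neq0$ implies $|\xi-z|_\xi\leq2c$ and $H(z)\approx H(\xi)$. Hence $w\approx1$ and $|\partial_v^mw(\xi)|\lesssim|v|_\xi^m$. The same derivative bounds hold for $\kappa_z$, and by Lemma~\ref{lem:laplace}(3) for $\chi_R$. With $\psi=\FF\phi$ we have
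$$I_R(\psi)=\int X(z)\sqrt{\det H(z)}\,dz,\qquad X(z)=\int\frac{\chi_R\kappa_z}{w}\,\{T_\psi,H\}\,d\xi.$$
By \eqref{eq:slow}, $X(z)=0$ unless $1+|z|\approx R$.

Fix $z$, put $g=H(z)^{1/2}$, and substitute $y=g\xi$. Corollary~\ref{cor:T}(2) gives
$$X(z)=\int\frac{\chi_R\kappa_z}{w}(g^{-1}y)\,\big\{T_{g^*\psi}(y),\,g^{-1}H(g^{-1}y)g^{-1}\big\}\,dy.$$
The cutoff is supported in the ball of radius $c$ about $gz$, and $|gz|=|z|_z\lesssim1$. On this ball, the cutoff and the matrix $g^{-1}H(g^{-1}y)g^{-1}$ are bounded with all their derivatives, uniformly in $z$ and $R$. For the matrix this is Lemma~\ref{lem:laplace}(1) together with \eqref{eq:slow}. So $X(z)$ is a sum of integrals of the entries of $T_{g^*\psi}$ against functions from a fixed bounded subset of the Schwartz space. From \eqref{eq:equivariance}, \eqref{eq:weak} and Lemma~\ref{lem:anisotropic} we obtain
$$|X(z)|\lesssim\det g\cdot\|(g^{-1})^*\phi\|\lesssim\sigma_j(H(z))^{1/2}\|\phi\|.$$
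Here we used that $\det g$ times the product of the $k$ largest eigenvalues of $g^{-1}$ is the product of the $j$ largest eigenvalues of $g$.

On the region $1+|z|\approx R$, Lemmas~\ref{lem:laplace}(4) and \ref{lem:pointwise} give $\int\sigma_j(H)\lesssim R^k$ and $\int\det H\lesssim R^{-1}$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{Proposition}\label{prop:outer}
For smooth $\psi\in\Val_j$ and $R\geq2$ one has $|I_R(\psi)|\lesssim R^{-1/2}N(\psi)$.
\end{Proposition}

\begin{proof}
Let $\calE$ be one of the ellipsoids of Lemma~\ref{lem:representation}. For $f\in C^\infty(S^{n-1})$ put
$$J(f)=I_R\big(V(\cdot[j],\calE[k-1],f)\big)=\int\chi_R\,\md(H[j],\nabla^2h_\calE[k-1],\nabla^2f)\,d\xi.$$
Mixed cofactor matrices of Hessians are divergence free. Two integrations by parts therefore exchange $f$ and $\chi_R$. On the support of $\chi_R$ we have $|f|\lesssim R\|f\|_\infty$, $|\nabla^2h_\calE|\lesssim R^{-1}$ and $|\nabla^2\chi_R|\lesssim R^{-2}$. The $j\times j$ minors of $H$ are bounded by $\sigma_j(H)$. Thus
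\begin{equation}\label{eq:Ja}
|J(f)|\lesssim R^{-k}\|f\|_\infty\int_{|\xi|\leq2R}\sigma_j(H)\lesssim\|f\|_\infty.
\end{equation}
On the other hand, Lemma~\ref{lem:pointwise} gives
\begin{equation}\label{eq:Jb}
|J(f)|\lesssim R^{-k-2}\int_{R/2\leq|\xi|\leq2R}\big|\nabla^2f(\xi/|\xi|)\big|\,\sigma_{j-1}(H)\,d\xi.
\end{equation}
For $0<\delta\le2$, the part of the shell whose directions lie in a cap of radius $\delta$ is covered by $O(1/\delta)$ balls of radius $\delta R$. By Lemma~\ref{lem:laplace}(4), the integral of $\sigma_{j-1}(H)$ over it is $\lesssim\delta^kR^{k+1}$.

Let $G(x)=J(Q_{2\lambda}(x,\cdot))$, so that $J(Q_{2\lambda}f)=\int Gf$. By \eqref{eq:Ja}, $\|G\|_{L^1}\lesssim1$. Insert \eqref{eq:kernel} in \eqref{eq:Jb} and sum over the caps of radii $2^l/\lambda$ about $x$. This gives
$$\|G\|_\infty\lesssim R^{-1}\lambda^{n+1-k}=R^{-1}\lambda^{j+1}.$$
Hence $\|G\|_{L^2}\lesssim R^{-1/2}\lambda^{(j+1)/2}$. As $Q_{2\lambda}P_\lambda=P_\lambda$, we find
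\begin{align*}
|J(P_\lambda f)|&\lesssim R^{-1/2}\lambda^{(j+1)/2}\|P_\lambda f\|_{L^2}\\
&\lesssim R^{-1/2}\min\big(\lambda\|f\|_{L^2_{(j-1)/2}},\ \lambda^{-1}\|f\|_{L^2_{(j+3)/2}}\big).
\end{align*}
Summing over $\lambda$ bounds $|J(f)|$ by a constant times $R^{-1/2}$ times the geometric mean of the two Sobolev norms. For the functions $f_a$ of Lemma~\ref{lem:representation}, these norms are $\lesssim|\psi|_{-1}$ and $\lesssim|\psi|_1$.
\end{proof}

\begin{Theorem}\label{thm:interpolation}
For smooth $\phi\in\Val_k$ and every real $R\geq1$,
$$\|\FF\phi\|\lesssim R^{(k-1)/2}\|\phi\|+R^{-1/2}N(\phi).$$
If $k=1$, the factor $R^{(k-1)/2}$ is to be replaced by $\log(2R)$.
\end{Theorem}

\begin{proof}
In \eqref{eq:shells}, use Proposition~\ref{prop:inner} for the shells of index at most $R$ and Proposition~\ref{prop:outer} for the others. Then apply \eqref{eq:fat} and Lemma~\ref{lem:sobolev}.
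\end{proof}

\subsection{Boundedness and functorial properties}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
The degrees $0$ and $n$ are trivial, so let $\phi\in\Val^s$ have degree $1\le k\le n-1$. By Proposition~\ref{prop:L2}, $N(P_\lambda\phi)\lesssim\lambda^{n/2}\|P_\lambda\phi\|$. Theorem~\ref{thm:interpolation} with $R=\lambda^{n/k}$ gives
\begin{equation}\label{eq:degree}
\|\FF P_\lambda\phi\|\lesssim\lambda^{\frac{n(k-1)}{2k}}\|P_\lambda\phi\|,
\end{equation}
with $\log(2\lambda)$ in place of the power if $k=1$. The exponent increases with $k$ and equals $s_n>0$ for $k=n-1$. Hence $\|\FF P_\lambda\phi\|\lesssim\lambda^{s_n-s}\|\phi\|_{\Val^s}$ in every degree. The series $\sum_\lambda\FF P_\lambda\phi$ therefore converges in $\Val$. Its sum is $\FF\phi$, because $\FF$ is continuous on $\Val^{-\infty}$. Since $P_\lambda\FF\phi=\FF P_\lambda\phi$, the claim follows from \eqref{eq:LP}.
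\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forms}, (2) implies (1)]
Write $\omega=\sum\omega_{IJ}\,dx_I\wedge d\theta_J$ with $\omega_{IJ}\in C^s(S^{n-1})$. Let $\phi_\lambda$ be given by the form with coefficients $P_\lambda\omega_{IJ}$. Normal cycles of bodies in $B$ have bounded mass, so $\|\phi_\lambda\|=O(\lambda^{-s})$ and $\phi=\sum\phi_\lambda$. As $D$ is a differential operator of second order,
$$|\phi_\lambda|_t\lesssim\sum_{I,J}\|P_\lambda\omega_{IJ}\|_{L^2_{t+(k+1)/2}},\qquad\text{so}\qquad N(\phi_\lambda)=O\big(\lambda^{\frac{k+1}2-s}\big).$$
Theorem~\ref{thm:interpolation} with $R=\lambda^{(k+1)/k}$ gives
$$\|\FF\phi_\lambda\|=O\big(\lambda^{\frac{k^2-1}{2k}-s}\log(2\lambda)\big).$$
So $\sum\FF\phi_\lambda$ converges in $\Val$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:properties}]
We have $Q_\lambda\phi\to\phi$ and $\FF Q_\lambda\phi=Q_\lambda\FF\phi\to\FF\phi$ in $\Val$. Identity (1) holds for $Q_\lambda\phi$ and passes to the limit in $\Val^{-\infty}$. For (2), apply (1) to $\FF\phi$ and $f^T$, and use $\FF^2=(-\id)^*$.

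For (3), first let $\phi$ be smooth. By Fubini's theorem, the formula
$$\big(\phi\boxtimes\vol(\cdot+A)\big)(L)=\int_{\R^m}\phi\big((L+\{0\}\times A)\cap(\R^n\times\{y\})\big)\,dy,$$
with $\phi(\emptyset)=0$, holds for $\phi=\vol(\cdot+A')$, and hence for all smooth $\phi$. So the left side has norm $\lesssim\|\phi\|$ for $A$ in a fixed ball. A real function on the sphere whose derivatives up to order two are bounded by $1$ is a difference of support functions of such bodies. Polarization, Lemma~\ref{lem:representation} and the Sobolev embedding on $S^{m-1}$ now give
$$\|\phi\boxtimes\psi\|\lesssim\|\phi\|\,|\psi|_u,\qquad u>\tfrac{m+1}2,$$
for smooth $\psi$ of degree between $1$ and $m-1$. In the degrees $0$ and $m$, the formula gives the same bound with $\|\psi\|$ in place of $|\psi|_u$.

If $\psi\in\Val^t(\R^m)$ with $t>m+\frac12$, choose $u$ with $\frac{m+1}2<u<t-\frac m2$. By Proposition~\ref{prop:L2} and Lemma~\ref{lem:sobolev}, $Q_\lambda\psi$ and $\FF Q_\lambda\psi$ are Cauchy sequences for $|\cdot|_u$ in each degree. So $Q_\lambda\phi\boxtimes Q_\lambda\psi$ and $\FF Q_\lambda\phi\boxtimes\FF Q_\lambda\psi$ converge in $\Val$. Their limits are, by definition, $\phi\boxtimes\psi$ and $\FF\phi\boxtimes\FF\psi$, and (3) follows from the smooth case. Finally, (4) is (1) applied to $\phi\boxtimes\psi$ and the diagonal embedding.
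\end{proof}

\section{Optimality of the exponents}

\subsection{Valuations of degree $n-1$}

Let $f\in C^\infty(S^{n-1})$. The Fourier transform $\widehat f$ of its extension is smooth outside the origin and homogeneous of degree $-n-1$. We have
\begin{equation}\label{eq:top}
T_{\FF\phi_f}(\theta)(*\theta,*\theta)=\pm4\pi^2\widehat f(\theta),\qquad\FF\phi_f(K)=\pm4\pi^2\int_{S^{n-1}}h_K\widehat f.
\end{equation}
At the first basis vector, the first identity is \eqref{eq:FW} for the entry $\partial_1^2f$ of $T_{\phi_f}$. It holds everywhere by rotation equivariance. The second follows from Corollary~\ref{cor:T}(4).

Let $d=n-1\geq2$ and write $\R^n=\R^d\times\R$. We describe $f$ by its restriction $f(e,t)$ to the cylinder $S^{d-1}\times\R$.

\begin{Lemma}\label{lem:chart}
Let $\beta$ be a compactly supported continuous function on $\R^d$. Define $h(yx,y)=y\beta(x)$ for $y>0$, and $h=0$ on the closed lower half-space. If $f\in C^\infty(S^{n-1})$ and $f(e,t)$ is a Schwartz function of $t$, uniformly in $e$, then
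$$\int_{S^{n-1}}h\widehat f=\int_{S^{d-1}}\int_0^\infty y^{d+1}\,\widehat\beta(ye)\Big(\int_\R f(e,t)e^{2\pi iyt}dt\Big)dy\,de.$$
\end{Lemma}

\begin{proof}
By uniform approximation we may assume that $\beta$ is smooth. The operator $f\mapsto\widehat f|_{S^{n-1}}$ commutes with rotations. So it acts by a scalar on each space of spherical harmonics, and $\int h\widehat f=\int\widehat hf$. As $\widehat hf$ is homogeneous of degree $-n$, its integrals over the sphere and over the cylinder agree. Substituting $\xi=(yx,y)$ in the Fourier integral, regularized by a factor $e^{-\delta y}$ with $\delta\to0$, gives
\[\widehat h(e,t)=\int_0^\infty y^{d+1}\widehat\beta(ye)e^{2\pi iyt}dy.\qedhere\]
\end{proof}

\subsection{Example: random cap bodies}

Let $K_0$ be the convex hull of the points $(2x,-|x|^2)$ with $x\in\R^d$, $|x|\leq n+2$. Its support function satisfies $h_{K_0}(x,1)=|x|^2$ for $|x|\leq n+2$. For $z\in[0,1]^d$ and $0<r\leq1$ put
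$$a_{z,r}=(2z,r^2-|z|^2),\qquad h_{z,r}=\big(\langle a_{z,r},\cdot\rangle-h_{K_0}\big)_+.$$
Then $h_{z,r}(x,1)=(r^2-|x-z|^2)_+$ for $|x|\leq n+2$. The set $\{h_{z,r}>0\}$ is a convex cone, hence connected, so it equals the cone over the open ball $B(z,r)$. Thus $h_{z,r}$ is the function of Lemma~\ref{lem:chart} with $\beta(x)=(r^2-|x-z|^2)_+$. If we adjoin to $K_0$ several points $a_{z,r}$ whose balls $B(z,r)$ are disjoint, the convex hull has support function $h_{K_0}+\sum h_{z,r}$.

The Fourier transform of $h_{z,r}$ is singular along the hypersurfaces $t+\langle z,e\rangle=\pm r$ of the cylinder. The next lemma uses the fact that, for $\lambda$ well spread points $z$, the $1/\lambda$-neighborhoods of these hypersurfaces overlap little on average.

\begin{Lemma}\label{lem:test}
Let $Z\subset[0,1]^d$ be an $8r$-separated set of $\lambda$ points, where $r\le 1$ and $\lambda r$ exceeds a sufficiently large constant. Suppose that $\Gamma\geq1$ and
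$$\sum_{z\neq z'}|z-z'|^{-1}\leq\Gamma\lambda^2.$$
Then there are $f_z\in C^\infty(S^{n-1})$, $z\in Z$, such that $\sum_z|\nabla^lf_z|\lesssim\lambda^l$ on $S^{n-1}$ for every integer $l\geq0$, and
$$\sum_{z\in Z}\int_{S^{n-1}}h_{z,r}\widehat{f_z}\gtrsim\Gamma^{-1}(\lambda r)^{n/2}.$$
The $f_z$ can be chosen all even, or all odd.
\end{Lemma}

\begin{proof}
Fix a non-zero Schwartz function $\kappa$ on $\R$ with $\widehat\kappa$ supported in $[1,2]$. We will take for $f_z(e,\cdot)$ the convolution of a function $w_z(e,\cdot)$ with $\lambda\kappa(\lambda\,\cdot)$. Lemma~\ref{lem:chart} then gives
$$\int h_{z,r}\widehat{f_z}=\iint u_zw_z\,dt\,de,\qquad u_z(e,t)=\int_0^\infty y^{d+1}\widehat\beta(ye)\,\widehat\kappa(y/\lambda)\,e^{2\pi iyt}dy.$$

The Fourier transform of $(1-|x|^2)_+$ at a point of norm $\rho\geq1$ is
$$\pi^{-1}\rho^{-d/2-1}J_{d/2+1}(2\pi\rho)=\rho^{-(d+3)/2}\sum_\pm b_\pm(\rho)e^{\pm2\pi i\rho},$$
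see \cite[Chapter IV, Theorem 4.15]{SW}. By the asymptotics of Bessel functions, $|b_\pm^{(l)}(\rho)|\lesssim\rho^{-l}$, and $b_\pm$ have non-zero limits at infinity. After rescaling we obtain
$$u_z=(\lambda r)^{n/2}v_z,\qquad v_z(e,t)=\sum_\pm U_\pm\big(\lambda(t+\langle z,e\rangle\pm r)\big),$$
where $U_\pm$ is the Fourier transform of $y^{(d-1)/2}\,\widehat\kappa(y)\,b_\pm(\lambda ry)$. For large $\lambda r$, the functions $U_\pm$ stay in a bounded subset of the Schwartz space and have $L^2$-norms $\gtrsim1$. The arguments of the two summands of $v_z$ differ by $2\lambda r$, so $\int|v_z|^2dt\gtrsim1/\lambda$.

Define
$$p_z=\sum_\pm\frac1{1+\lambda^2(t+\langle z,e\rangle\pm r)^2},\qquad p=\sum_zp_z,\qquad w_z=\frac{\overline{v_z}}{1+p}.$$
On the cylinder, $|\nabla^lp|\lesssim\lambda^lp$ and $|\nabla^lv_z|\lesssim\lambda^lp_z(1+|t|)^{-N}$ for all $l$ and $N$. Hence
$$\sum_z|\nabla^lw_z|\lesssim\lambda^l(1+|t|)^{-N},$$
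and the same holds for the $f_z$. Because of the rapid decay in $t$, the $1$-homogeneous extensions of the $f_z$ are smooth at the poles of $S^{n-1}$ and satisfy the required bounds.

It remains to show that $\iint q/(1+p)\gtrsim1/\Gamma$, where $q=\sum_z|v_z|^2$. We have $q\lesssim p$, $\iint q\gtrsim1$, $\iint p\lesssim1$ and $\sum_z\iint p_z^2\lesssim1$. For $z\neq z'$, integrating first in $t$ gives
$$\iint p_zp_{z'}\lesssim\frac1\lambda\sum_{a\in\{0,\pm2r\}}\int_{S^{d-1}}\frac{de}{1+\lambda^2(\langle z-z',e\rangle+a)^2}\lesssim\frac1{\lambda^2|z-z'|}.$$
To see the last step, note that $|a|\leq|z-z'|/4$. Where $|\langle z-z',e\rangle|\leq|z-z'|/2$, the distribution of $\langle z-z',e\rangle$ has density $\lesssim1/|z-z'|$. Elsewhere the integrand is $\lesssim1/(\lambda|z-z'|)$. Thus $\iint p^2\lesssim\Gamma$, and by the Cauchy--Schwarz inequality
$$\iint\frac q{1+p}\geq\frac{\big(\iint q\big)^2}{\iint q(1+p)}\gtrsim\frac1\Gamma.$$

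Finally, the Fourier transform in $t$ of $f_z(-e,-t)$ is supported in $y<0$, so this function contributes zero in Lemma~\ref{lem:chart}. We may therefore replace $f_z(\xi)$ by $f_z(\xi)\pm f_z(-\xi)$.
\end{proof}

A grid with $\lambda\approx r^{-d}$ points gives $(\lambda r)^{n/2}\approx\lambda^{s_n}$. To reach the endpoint, we put many scales on the same body.

\begin{Proposition}\label{prop:unbounded}
Let $n\geq3$. The ratio $\|\FF\phi_f\|/\|f\|_{C^{s_n}}$ is unbounded on the smooth even functions, and on the smooth odd functions.
\end{Proposition}

\begin{proof}
Let $M\geq2$. For $i=1,\dots,M$ let $Z_i$ be the set of points of $8r_i\mathbb Z^d$ in the slab
$$[0,1]^{d-1}\times\Big[\frac{i-1}M,\frac{i-1/2}M\Big].$$
For small $r_i$ it has $\lambda_i\approx r_i^{-d}/M$ elements. We choose the $r_i$ successively so small that the balls $B(z,r_i)$, $z\in Z_i$, $1\le i\le M$, are pairwise disjoint, that $\lambda_{i+1}\geq2\lambda_i$, and that $\lambda_ir_i$ is large. The last condition can be met since $d\geq2$.

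A ball of radius $\rho\geq r_i$ contains $\lesssim\lambda_i\rho^{d-1}\min(1,M\rho)$ points of $Z_i$. Summing over dyadic $\rho\lesssim1$, we see that Lemma~\ref{lem:test} applies to $Z_i$ with $\Gamma\lesssim\log M$. Let $f_z$ be the functions it provides, of the desired parity. Note that
$$(\lambda_ir_i)^{n/2}\approx\lambda_i^{s_n}M^{-\frac n{2d}}.$$

Take independent uniform signs $\varepsilon_z$, $z\in\bigcup Z_i$, and put
$$f=\sum_i\lambda_i^{-s_n}\sum_{z\in Z_i}\varepsilon_zf_z.$$
The derivatives of order $l$ of the $i$th summand are $\lesssim\lambda_i^{l-s_n}$, and the $\lambda_i$ are lacunary. Hence $\|f\|_{C^{s_n}}\lesssim1$, independently of $M$ and of the signs.

Let $K$ be the convex hull of $K_0$ and the points $a_{z,r_i}$ with $z\in Z_i$ and $\varepsilon_z=1$. It lies in a fixed ball, and
$$h_K=h_{K_0}+\sum_i\sum_{z\in Z_i}\frac{1+\varepsilon_z}2\,h_{z,r_i}.$$
In the expectation of $\int h_K\widehat f$ only the diagonal terms survive, so
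$$\mathbb E\int h_K\widehat f=\frac12\sum_i\lambda_i^{-s_n}\sum_{z\in Z_i}\int h_{z,r_i}\widehat{f_z}\gtrsim\frac{M^{1-\frac n{2d}}}{\log M}.$$
Since $n<2d$, the right side tends to infinity with $M$. Now apply \eqref{eq:top}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) and (3)]
Suppose that $\FF\phi_f\in\Val$ for all $f\in C^{s_n}(S^{n-1})$ of a given parity. The map $f\mapsto\FF\phi_f$ is continuous into $\Val^{-\infty}$, so by the closed graph theorem it is bounded into $\Val$. This contradicts Proposition~\ref{prop:unbounded}. As $\phi_f\in\Val^{s_n}$, part (2) follows.

If $\FF(\Val^s)\subset\Val^t$, then the closed graph theorem and \eqref{eq:LP} give $\|\FF P_\lambda\phi\|\leq C\lambda^{s-t}\|P_\lambda\phi\|$ for all $\phi\in\Val$. If $s-t<s_n$, then $\sum\FF P_\lambda\phi$ converges in $\Val$ for every $\phi\in\Val^{s_n}$, contrary to (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forms}, (1) implies (2)]
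It suffices to give a counterexample for $s=\frac{k^2-1}{2k}$. On $E=\R^{k+1}$ there is $f\in C^s(S^k)$ such that $\FF\phi_f$ is not continuous. For $k\geq2$ we have just shown this, since $s=s_{k+1}$. For $k=1$ we have $s=0$, and $\FF$ multiplies the $m$th Fourier coefficient of $f$ by $i^{|m|}$, see \cite{Alesker:Fourier}. On odd functions this is the conjugate function, up to a rotation and a constant. So we may take the continuous function $\sum\frac{\sin mt}{m\log m}$, summed over odd $m\geq3$, whose conjugate is unbounded.

Let $\theta'$ be the projection of $\theta\in S^{n-1}$ onto $E\subset\R^n$. Let $b\geq0$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. The valuation
$$\phi(L)=\int_{S^{n-1}}f(\theta'/|\theta'|)\,b(|\theta'|)\,dS_k(L,\theta)$$
is given by a form of class $C^s$. Evaluating on polytopes in $E$ shows that $\phi|_E$ is a positive multiple of $\phi_f$. By Theorem~\ref{thm:properties}(1), $\FF\phi$ is not continuous.
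\end{proof}

\subsection{Example: generating distributions}

\begin{proof}[Proof of Corollary~\ref{cor:generating}]
On smooth even functions, $f\mapsto\widehat f|_{S^{n-1}}$ is a non-zero multiple of the inverse cosine transform \cite[Chapter 3]{Koldobsky}. By \eqref{eq:top}, $\gamma_K(f)$ is therefore a fixed non-zero multiple of $\FF\phi_f(K)$. The first claim follows from Theorem~\ref{thm:main}(1).

Suppose that the second claim is false. Then the compact space of origin-symmetric bodies in $B$ is the union of the closed sets
$$\mathcal A_N=\{K:|\gamma_K(f)|\leq N\|f\|_{C^{s_n}}\text{ for all smooth even }f\}.$$
By Baire's theorem, some $\mathcal A_N$ has an interior point $K$. For a small $\delta>0$ it contains $(1-\delta)K+\delta L$ for all origin-symmetric $L\subset B$. Hence $|\gamma_L(f)|\leq2N\delta^{-1}\|f\|_{C^{s_n}}$ for all such $L$. For even $f$ and any body $L$, \eqref{eq:top} gives $\FF\phi_f(L)=\FF\phi_f(\frac12(L-L))$. We have reached a contradiction with Proposition~\ref{prop:unbounded}.
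\end{proof}

\subsection{Valuations of a fixed degree}\label{sec:degree}

Let $s(n,k)$ be the infimum of those $s>0$ for which $\FF$ maps $\Val^s\cap\Val_k$ into $\Val$.

\begin{Proposition}
For $n\geq 3$ and $1\leq k\leq n-1$,
$$\frac{k^2-1}{2k}\leq s(n,k)\leq(k-1)\min\Big(1,\frac n{2k}\Big).$$
\end{Proposition}

\begin{proof}
A form of class $C^s$ defines an element of $\Val^s$, so the lower bound follows from Theorem~\ref{thm:forms}. In view of \eqref{eq:degree}, it remains to show $s(n,k)\leq k-1$.

Let $\phi$, $\psi=\FF\phi$ and $f_E$ be as in the proof of Proposition~\ref{prop:L2}, and let $0<\delta<1$. In polar coordinates on $E$, the value $\widehat{f_E}(x)$ at a unit vector $x$ is a constant multiple of
$$\int_{S^k}f_E(\theta)\,(\langle x,\theta\rangle+i0)^{-k-2}d\theta.$$
The distribution $(t+i0)^{-k-2}$ is a multiple of the derivative of order $k+1$ of $(t+i0)^{-1}$, and the latter is locally a bounded functional on $C^\delta$. By Bernstein's inequality,
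$$|\widehat{f_E}(x)|\lesssim\|f_E\|_{C^{k+1+\delta}}\lesssim\lambda^{k+1+\delta}\|\phi\|.$$
By \eqref{eq:top} in $E$ and Corollary~\ref{cor:T}(3), the same bound holds for $|T_\psi|$ on $S^{n-1}$. Lemmas~\ref{lem:pointwise} and \ref{lem:laplace}(4) then give $|I_R(\psi)|\lesssim R^{-1}\lambda^{k+1+\delta}\|\phi\|$ for $R\geq2$. Using this for $R>\lambda^2$ and Proposition~\ref{prop:inner} for $R\leq\lambda^2$, we get $\|\psi\|\lesssim\lambda^{k-1+\delta}\|\phi\|$. Summing over $\lambda$ as before and letting $\delta\to0$ completes the proof.
\end{proof}

The two bounds agree for $k=1$ and $k=n-1$. For $2\leq k\leq n-2$ we do not know the value of $s(n,k)$.

\begin{thebibliography}{99}

\bibitem{Alesker:Product} S. Alesker, \emph{The multiplicative structure on continuous polynomial valuations}, Geom. Funct. Anal. \textbf{14} (2004), 1--26.

\bibitem{Alesker:Fourier} S. Alesker, \emph{A Fourier-type transform on translation-invariant valuations on convex sets}, Israel J. Math. \textbf{181} (2011), 189--294.

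\bibitem{AF} S. Alesker and D. Faifman, \emph{Convex valuations invariant under the Lorentz group}, J. Differential Geom. \textbf{98} (2014), 183--236.

\bibitem{BL} I. B\'ar\'any and D. G. Larman, \emph{Convex bodies, economic cap coverings, random polytopes}, Mathematika \textbf{35} (1988), 274--291.

\bibitem{BernigFu} A. Bernig and J. H. G. Fu, \emph{Convolution of convex valuations}, Geom. Dedicata \textbf{123} (2006), 153--169.

\bibitem{BE} S. Bubeck and R. Eldan, \emph{The entropic barrier: exponential families, log-concave geometry, and self-concordance}, Math. Oper. Res. \textbf{44} (2019), 264--276.

\bibitem{DS} F. Dorrek and F. E. Schuster, \emph{Projection functions, area measures and the Alesker--Fourier transform}, J. Funct. Anal. \textbf{273} (2017), 2026--2069.

\bibitem{ELR} G. Ewald, D. G. Larman, and C. A. Rogers, \emph{The directions of the line segments and of the $r$-dimensional balls on the boundary of a convex body in Euclidean space}, Mathematika \textbf{17} (1970), 1--20.

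\bibitem{FW} D. Faifman and T. Wannerer, \emph{The Fourier transform on valuations is the Fourier transform}, J. Funct. Anal. \textbf{288} (2025); arXiv:2309.07048.

\bibitem{GM} D. Geller and A. Mayeli, \emph{Continuous wavelets on compact manifolds}, Math. Z. \textbf{262} (2009), 895--927.

\bibitem{GW} P. Goodey and W. Weil, \emph{Centrally symmetric convex bodies and the spherical Radon transform}, J. Differential Geom. \textbf{35} (1992), 675--688.

\bibitem{Gromov} M. Gromov, \emph{Convex sets and K\"ahler manifolds}, Advances in differential geometry and topology, World Scientific, 1990, pp. 1--38.

\bibitem{Kaufman} R. Kaufman, \emph{On Hausdorff dimension of projections}, Mathematika \textbf{15} (1968), 153--155.

\bibitem{Knoerr} J. Knoerr, \emph{Smooth valuations on convex bodies and finite linear combinations of mixed volumes}, arXiv:2312.08183.

\bibitem{Koldobsky} A. Koldobsky, \emph{Fourier analysis in convex geometry}, American Mathematical Society, 2005.

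\bibitem{KW} J. Kotrbat\'y and T. Wannerer, \emph{From harmonic analysis of translation-invariant valuations to geometric inequalities for convex bodies}, Geom. Funct. Anal. \textbf{33} (2023), 541--592.

\bibitem{McMullen} P. McMullen, \emph{Continuous translation-invariant valuations on the space of compact convex sets}, Arch. Math. \textbf{34} (1980), 377--384.

\bibitem{PW} L. Parapatits and T. Wannerer, \emph{On the inverse Klain map}, Duke Math. J. \textbf{162} (2013), 1895--1922.

\bibitem{Schneider} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{SS} A. Seeger and C. D. Sogge, \emph{On the boundedness of functions of (pseudo-) differential operators on compact manifolds}, Duke Math. J. \textbf{59} (1989), 709--736.

\bibitem{SW} E. M. Stein and G. Weiss, \emph{Introduction to Fourier analysis on Euclidean spaces}, Princeton University Press, 1971.

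\bibitem{Weil} W. Weil, \emph{Centrally symmetric convex bodies and distributions}, Israel J. Math. \textbf{24} (1976), 352--367.

\end{thebibliography}

\end{document}
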